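\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\dist}{dist}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\numberwithin{equation}{section}

\title{Sharp conditions for rational approximation on Cantor type sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K=(K_1\times[0,1])\cup([0,1]\times K_2)$, where $K_1,K_2\subseteq[0,1]$ are compact. Answering a question of O'Farrell, Mas-Blesa used the ternary Cantor set to construct such a set with $R(K)\neq A(K)$. We consider his construction over two arbitrary symmetric Cantor sets, and prove that $R(K)\neq A(K)$ if and only if three explicit series converge. This gives the exact threshold in his example, and also counterexamples whose boundary has dimension one. We then characterize the Cantor type sets $K_1$ such that $R(K)=A(K)$ for every compact set $K_2$. The proofs rest on a two-sided estimate for the analytic capacity of the product of a symmetric Cantor set and an arbitrary compact set.
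\end{abstract}

\maketitle

\section{Introduction}

For a compact set $K\subset\C$, we write $A(K)$ for the continuous functions on $K$ that are analytic in $\inte K$, and $R(K)$ for the uniform limits on $K$ of rational functions with poles off $K$.

Vitushkin \cite{Vi} characterized the equality $R(K)=A(K)$ by means of continuous analytic capacity, and Tolsa \cite{T3} described this capacity in terms of curvature of measures. To apply their results to a given set, one still has to solve an extremal problem in every disc. O'Farrell asked whether the equality always holds for
\begin{equation}\label{K}
K=(K_1\times[0,1])\cup([0,1]\times K_2),\qquad K_1,K_2\subseteq[0,1]\text{ compact}.
\end{equation}
It does if $K_1$ has empty interior (see \cite[Theorem 3.2]{Mas}). Mas-Blesa \cite[Theorem 1.2]{Mas} obtained a counterexample by removing from $[0,1]$ a sufficiently small interval in each gap of the ternary Cantor set. We know of no later work on how small the intervals must be, or on which Cantor sets can be used. Here we settle both points for the following family.

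Take positive sequences $\ell_n$ and $\delta_n$, $n\ge0$, with
$$\ell_0=1,\qquad \delta_n<\ell_n-2\ell_{n+1}.$$
Start from $I_0^1=[0,1]$. From each closed interval $I_n^j$ of length $\ell_n$, $1\le j\le 2^n$, keep the two subintervals of length $\ell_{n+1}$ at its ends. Let $J_n^j$ be the open interval of length $\delta_n$ concentric with $I_n^j$, which we call a \emph{hole}, and put
$$\CC=\bigcap_{n}\bigcup_j I_n^j,\qquad U=\bigcup_{n,j}J_n^j,\qquad E(\ell,\delta)=[0,1]\setminus U.$$
We say that $\CC$ is a \emph{symmetric Cantor set} and that $E(\ell,\delta)$ is of \emph{Cantor type}. The ratios $\ell_{n+1}/\ell_n$ may approach both $0$ and $1/2$. Define
\begin{gather*}
N(r)=2^{\#\{n\,:\,\ell_n>r\}},\\
S=\{k\ge0:\ 2^{-k-1}<\ell_n\le2^{-k}\text{ for some }n\},\qquad T=\{k\in S:\ k-1\notin S\}.
\end{gather*}
Thus $N(r)$ is the number of intervals in the first generation of length at most $r$. The objects associated with a second pair of sequences $\ell',\delta'$ carry a prime. Our main result is the following.

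\begin{teo}\label{main}
Let $K$ be given by \eqref{K}, with $K_1=E(\ell,\delta)$ and $K_2=E(\ell',\delta')$. Then $R(K)\neq A(K)$ if and only if the three series
\begin{equation}\label{series}
\Lambda=\sum_{t\in T}\Big(\frac{2^t}{N(2^{-t})N'(2^{-t})}\Big)^2,\qquad
\sum_{n}2^n\delta_nN'(\delta_n),\qquad
\sum_{n}2^n\delta_n'N(\delta'_n)
\end{equation}
are all convergent.
\end{teo}

We will see that $\Lambda^{-1/2}$ is comparable to the analytic capacity of $\CC\times\CC'$, so the condition is symmetric in $K_1$ and $K_2$. For the sets of \cite{Mas} it reduces to one series. Put $d=\log2/\log3$.

\begin{coro}\label{ternary}
If $\ell_n=3^{-n}$ and $K_1=K_2=E(\ell,\delta)$, then $R(K)=A(K)$ if and only if $\sum_n2^n\delta_n^{1-d}=\infty$.
\end{coro}

The argument of \cite{Mas} gives $R(K)\ne A(K)$ when this sum is small enough. It uses that $\CC\times\CC$ has dimension larger than one, and $\partial K$ has dimension $1+d$ there. Much thinner counterexamples exist. We denote by $\HH^\psi$ the Hausdorff measure with gauge $\psi$.

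\begin{coro}\label{thin}
Let $\psi$ be increasing, with $\psi(0+)=0$. There are Cantor type sets $K_1,K_2$ such that $R(K)\ne A(K)$ and
$$\HH^\psi(\partial K_1)=\HH^\psi(\partial K_2)=\HH^{r\psi(r)}(\partial K)=0,$$
where $\partial K_1$ and $\partial K_2$ are taken in $\R$. In particular, one can have $\dim\partial K_1=\dim\partial K_2=0$ and $\dim\partial K=1$.
\end{coro}

This is optimal, because $R(K)=A(K)$ whenever $\partial K$ has $\sigma$-finite length, for instance by the inner boundary theorem of \cite{T3}.

In Section 3 we let $K_2$ be an arbitrary compact set, and we find all the Cantor type sets $K_1$ for which $R(K)=A(K)$ regardless of $K_2$ (Theorem \ref{every}). For $\ell_n=3^{-n}$, the condition is
\begin{equation}\label{twothirds}
\sum_n(2^n\delta_n^{\,d})^{2/3}=\infty .
\end{equation}
We do not obtain a criterion for two arbitrary compact sets.

Both theorems depend on an estimate of the analytic capacity of $\CC\times F$ for any compact $F\subseteq[0,1]$ (Theorem \ref{product}). The closest earlier result that we know concerns $\CC\times\CC$ and is due to Mateu, Tolsa and Verdera \cite{MTV}, after work of Mattila \cite{Mat} and Eiderman \cite{Ei}. In that case every generation contributes to the estimate. A product of two different sets may look like a union of segments through many scales, and these scales must be left out; this is the role of $T$. When one factor has positive length, the products that are removable for continuous analytic functions were determined by Carleson \cite{Ca}.

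We now fix the notation and state the results that we use. We write $a\lesssim b$ if $a\le Cb$ with an absolute constant $C$, and $a\approx b$ if also $b\lesssim a$. Balls $B(z,r)$, in $\R$ or $\C$, are closed. Measures are finite and positive, and $\|\rho\|$ is the total mass of $\rho$.

The \emph{analytic capacity} of a compact set $X$ is $\gamma(X)=\sup|f'(\infty)|$, taken over the functions analytic and bounded by $1$ in $\C\setminus X$. The \emph{continuous analytic capacity} $\alpha(X)$ is obtained by requiring also that $f$ be continuous on $\C$. For other sets one takes the supremum over compact subsets. It is classical that $\alpha\le\gamma$, with equality for open sets, that $\gamma(B(z,r))=r$, and that a compact subset of a line has $\alpha=0$ and $\gamma$ equal to a quarter of its length.

Let $c(z,w,w')$ be the inverse of the radius of the circle through $z,w,w'$, with $c=0$ if the points are collinear or not distinct. Following Melnikov \cite{Me} and Verdera \cite{Ve}, put
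\begin{gather*}
c_\rho(z)^2=\iint c(z,w,w')^2\,d\rho(w)\,d\rho(w'),\qquad c^2(\rho)=\int c_\rho^2\,d\rho,\\
\UU_\rho(z)=\sup_{r>0}\frac{\rho(B(z,r))}{r}+c_\rho(z).
\end{gather*}
The functions $c_\rho$ and $\UU_\rho$ are lower semicontinuous, and $\UU_{a\rho}=a\,\UU_\rho$.

\begin{itemize}
\item[(V)] (\cite{Vi}, \cite[Theorem VIII.8.2]{Ga}) If $R(K)=A(K)$, then $\alpha(D\setminus\inte K)=\alpha(D\setminus K)$ for all bounded open sets $D$. Conversely, if $\alpha(Q\setminus\inte K)\le C\alpha(3Q\setminus K)$ for some $C$ and all open squares $Q$ with sides parallel to the axes, then $R(K)=A(K)$.
\item[(T1)] (\cite{Me,T2,T3}) For compact $X$, $\gamma(X)\approx\sup\|\rho\|$, taken over the measures on $X$ such that $c^2(\rho)\le\|\rho\|$ and $\rho(B(z,r))\le r$ for all $z,r$. The same holds for $\alpha(X)$ if one also requires $\rho(B(z,r))/r\to0$ as $r\to0$, for all $z$.
\item[(T2)] (\cite{T1,T2}) For compact $X$, $\gamma(X)\approx\inf\|\tau\|$, taken over the measures on $\C$ such that $\UU_\tau\ge1$ on $X$. In particular, $\gamma(\{\UU_\tau>b\})\lesssim\|\tau\|/b$ for every $\tau$ and every $b>0$.
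\item[(T3)] (\cite{T2,T3}) For Borel sets $X_i$, $\gamma(\bigcup_{i\ge1}X_i)\lesssim\sum_{i\ge1}\gamma(X_i)$, and likewise for $\alpha$.
\end{itemize}

\section{Proof of the main result}

We first estimate the capacity of $\CC\times F$, and then compare it with the capacity of the holes. In Lemmas \ref{maximal}--\ref{holes} and in Theorem \ref{product}, the initial interval $I_0^1$ may be any closed subinterval of $[0,1]$, so that $0<\ell_0\le1$. These results then apply, with the same constants, to each \emph{piece} $\CC\cap I_m^j$ and its set of holes $U\cap I_m^j$. Passing to a piece shifts the sequences by $m$ places, divides $N(r)$ by $2^m$ for small $r$, and changes finitely many elements of $T$. Hence it does not affect the convergence of the series \eqref{series}.

Let $\mu$ be the probability measure on $\CC$ with $\mu(I_n^j)=2^{-n}$. Since $\ell_{n+1}<\ell_n/2$, and an interval of length $2r$ meets at most three disjoint intervals longer than $r$, we have
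\begin{equation}\label{mu}
N(r)\le N(r/2)\le2N(r),\qquad \frac1{N(r)}\le\mu(B(x,r))\le\frac6{N(r)}\quad(x\in\CC).
\end{equation}
A maximal interval of consecutive nonnegative integers inside $S$ will be called a \emph{run}, and one outside $S$ a \emph{pause}. The elements $t_0<t_1<\cdots$ of $T$ are the first elements of the runs. Since $S$ is infinite, every pause has the form $[g,t)$ with $t\in T$. The numbers $\lambda_k=2^k/N(2^{-k})$ satisfy
$$\lambda_0=1,\qquad \lambda_{k+1}=\lambda_k\ \text{ if }k\in S,\qquad \lambda_{k+1}=2\lambda_k\ \text{ if }k\notin S.$$
The length of $\CC$ is $|\CC|=\lim2^n\ell_n\approx\lim1/\lambda_k$. So $|\CC|=0$ if and only if $T$ is infinite.

For a measure $\nu$ on $[0,1]$, put
$$\nu_k(y)=\nu(B(y,2^{-k})),\qquad\theta_k(y)=\lambda_k\nu_k(y),\qquad
\EE(\nu)=\sum_{t\in T}\int\theta_t^2\,d\nu .$$
This is an energy of Wolff type \cite{HW}, restricted to the scales in $T$. List the runs and pauses together in increasing order as $\Pi_0,\Pi_1,\dots$, and put
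$$\Theta_p(y)=\max_{k\in\Pi_p}\theta_k(y),\qquad W(y)=\sum_p\Theta_p(y)^2 .$$

\begin{lema}\label{maximal}
If $\Pi_p=[g,t)$ is a pause, then $\int\Theta_p^2\,d\nu\lesssim\int\theta_t^2\,d\nu$. Consequently, $\int W\,d\nu\lesssim\EE(\nu)$.
\end{lema}

\begin{proof}
Let $D$ range over the half-open dyadic intervals of length $2^{-t}$. Put $f=\sum_D2^t\nu(D)\chi_D$, and let $f^*$ be its Hardy--Littlewood maximal function. If $y,s\in D$ and $k\le t$, then $2^k\nu_k(y)\lesssim f^*(s)$. Also, $\lambda_k=2^{k-t}\lambda_t$ for $k\in\Pi_p$. By the maximal theorem in $L^3$,
$$\int\Theta_p^2\,d\nu\lesssim\frac{\lambda_t^2}{4^{t}}\int(f^*)^2f\,ds\lesssim\frac{\lambda_t^2}{4^{t}}\int f^3\,ds=\lambda_t^2\sum_D\nu(D)^3\le\int\theta_t^2\,d\nu .$$
If $\Pi_p$ is a run with first element $t$, then $\lambda_k$ is constant on it and $\Theta_p=\theta_t$. The second assertion follows.
\end{proof}

\begin{lema}\label{lower}
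Let $\nu$ be a probability measure on $[0,1]$, and $X$ a Borel set with $(\mu\times\nu)(X)\ge1/2$. Then $\gamma(X)\gtrsim\EE(\nu)^{-1/2}$. If $|\CC|=0$, the same holds for $\alpha(X)$.
\end{lema}

\begin{proof}
We may assume that $e=\EE(\nu)<\infty$. By Lemma \ref{maximal} and Chebyshev's inequality, there is a compact set $X_0\subseteq X\cap(\CC\times[0,1])$ such that $(\mu\times\nu)(X_0)\ge1/8$ and $W(y)\lesssim e$ for $(x,y)\in X_0$. Let $\rho$ be the restriction of $\mu\times\nu$ to $X_0$, and fix $z=(x,y)\in X_0$.

By \eqref{mu}, $\rho(B(z,r))\le12\,\theta_k(y)\,r$ if $2^{-k-1}<r\le2^{-k}$. For $r>1$ this holds with $k=0$, since $\theta_0(y)=1$. Therefore $\rho(B(z,r))\lesssim e^{1/2}r$, and by doubling the radius this extends to all centers. If $|\CC|=0$, every $\Pi_p$ is finite, so $\theta_k(y)\to0$ and $\rho(B(z,r))/r\to0$.

To estimate the curvature, let $\varphi(w)=\arg(w-z)$ and
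\begin{gather*}
A_k=\{(x',y'):\ 2^{-k-1}<\max(|x'-x|,|y'-y|)\le2^{-k}\},\\
h_k=2^k\int_{A_k}\cos^2\varphi\,d\rho,\qquad v_k=2^k\int_{A_k}\sin^2\varphi\,d\rho\qquad(k\ge0).
\end{gather*}
If $z$ is the vertex opposite to a longest side of the triangle $z,w,w'$, then
\begin{align*}
c(z,w,w')^2&=\frac{4\sin^2(\varphi(w)-\varphi(w'))}{|w-w'|^2}\\
&\le8\,\frac{\cos^2\varphi(w)\sin^2\varphi(w')+\sin^2\varphi(w)\cos^2\varphi(w')}{\max(|w-z|,|w'-z|)^2}.
\end{align*}
Since $c$ is symmetric, it follows that
\begin{equation}\label{hv}
c^2(\rho)\lesssim\int\sum_{i,k\ge0}2^{-|i-k|}h_iv_k\,d\rho(z).
\end{equation}

We always have $h_k+v_k\le6\theta_k(y)$. For a better bound we use that, for any $s\ge0$, the sum of $4^ks^2$ over the $k$ with $s\le2^{-k}$ is at most $4/3$. If $\Pi_p$ is a pause with first element $g$, then $2^k\nu_k=N(2^{-g})\theta_k$ on $\Pi_p$, and so
\begin{align*}
\sum_{k\in\Pi_p}h_k&\lesssim\sum_{k\in\Pi_p}2^k\nu_k(y)\int_{B(x,2^{-k})}4^k|x'-x|^2\,d\mu(x')\\
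&\lesssim\Theta_p(y)N(2^{-g})\mu(B(x,2^{-g}))\lesssim\Theta_p(y).
\end{align*}
If $\Pi_p$ is a run with first element $t$, then $2^k\mu(B(x,2^{-k}))\le6\lambda_t$ on $\Pi_p$, and so
$$\sum_{k\in\Pi_p}v_k\lesssim\lambda_t\sum_{k\in\Pi_p}\int_{B(y,2^{-k})}4^k|y'-y|^2\,d\nu(y')\lesssim\lambda_t\nu_t(y)=\Theta_p(y).$$
In both cases, the terms of \eqref{hv} with $i,k\in\Pi_p$ add up to at most $C\Theta_p(y)^2$. For $p\ne q$, the sum of $2^{-|i-k|}$ over $i\in\Pi_p$, $k\in\Pi_q$ is at most $4\cdot2^{-|p-q|}$. Hence
$$\sum_{i,k}2^{-|i-k|}h_iv_k\lesssim\sum_{p,q}2^{-|p-q|}\Theta_p(y)\Theta_q(y)\lesssim W(y)\lesssim e .$$
Thus $c^2(\rho)\lesssim e\|\rho\|$. We conclude by applying (T1) to a small absolute multiple of $e^{-1/2}\rho$.
\end{proof}

Next we show that product measures are enough to compute the capacity.

\begin{teo}\label{product}
For every symmetric Cantor set $\CC$ and every nonempty compact set $F\subseteq[0,1]$,
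$$\gamma(\CC\times F)\approx\sup\{\EE(\nu)^{-1/2}:\ \nu\text{ a probability measure on }F\}.$$
If $F=\CC'$ is also a symmetric Cantor set, then
$$\gamma(\CC\times\CC')\approx\EE(\mu')^{-1/2}\approx\Lambda^{-1/2}.$$
When $|\CC|=0$, both statements hold for $\alpha$ as well.
\end{teo}

\begin{proof}
Lemma \ref{lower} gives the lower bound in the first statement. For the upper bound, assume that $\gamma(\CC\times F)>0$. Take a nearly extremal measure $\rho_0$ in (T1), and let $\rho$ be its restriction to the closed set $\{c_{\rho_0}^2\le2\}$. Then $\|\rho\|\approx\gamma(\CC\times F)$. Applying (T1) to the restrictions of $\rho/\sqrt2$ to compact sets, we get $\rho(X)\lesssim\gamma(X)$ for all Borel sets $X$.

Let $\sigma$ be the projection of $\rho$ onto $F$, and $\tau=\mu\times\sigma$. The set $\CC\times B(y,2^{-k})$ is covered by $2N(2^{-k})$ squares of side $2^{-k}$, so
\begin{equation}\label{growth}
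\lambda_k\sigma_k(y)\lesssim1\qquad\text{for all }k\text{ and }y.
\end{equation}
Since $\|\tau\|=\|\rho\|$, by (T2) there is an absolute constant $b$ such that
\begin{equation}\label{half}
\rho(\{\UU_\tau\le b\})\ge\|\rho\|/2 .
\end{equation}

Let $M\ge1$ be an integer to be chosen. Call $k$ \emph{near} if $[k-M,k]$ meets $S$, and put
$$\Phi_\sigma(y)=\sum_{k\text{ near}}\lambda_k^2\big(\sigma_k(y)^2-\sigma_{k+1}(y)^2\big).$$
We claim that
\begin{equation}\label{claim}
\Phi_\sigma(y)\lesssim16^Mc_\tau(x,y)^2\qquad\text{for }(x,y)\in\CC\times F .
\end{equation}
The difference $\sigma_k(y)^2-\sigma_{k+1}(y)^2$ is the $\sigma\times\sigma$ measure of the set of pairs $(y',y'')$ with
$$2^{-k-1}<\max(|y'-y|,|y''-y|)\le2^{-k},$$
and these sets are disjoint for different $k$. Fix such a pair with $k$ near, and suppose by symmetry that $|y'-y|\ge|y''-y|$. Take $s\in S\cap[k-M,k]$ and $n$ with $2^{-s-1}<\ell_n\le2^{-s}$. Consider the pairs $(x',x'')$ with
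$$|x'-x|\le2^{-s-4},\qquad 2^{-s-3}\le|x''-x|\le2^{-s}.$$
If $x\in I_n^j$, the condition on $x''$ holds on the interval of generation $n+2$ in $I_n^j$ that is farthest from $x$. Together with \eqref{mu}, this shows that these pairs have $\mu\times\mu$ measure $\gtrsim N(2^{-s})^{-2}\ge N(2^{-k})^{-2}$. The triangle with vertices $(x,y)$, $(x',y')$, $(x'',y'')$ has sides $\lesssim2^{-s}$, and twice its area is
$$|(x''-x)(y'-y)-(x'-x)(y''-y)|\ge2^{-s-4}\,2^{-k-1}.$$
Its curvature, which is four times the area divided by the product of the sides, is therefore $\gtrsim2^{2s-k}\ge2^{k-2M}$. So the integral of $c^2$ in $(x',x'')$ is $\gtrsim16^{-M}\lambda_k^2$, and \eqref{claim} follows by integrating in $(y',y'')$.

By \eqref{half} and \eqref{claim}, $\Phi_\sigma\lesssim16^M$ on a Borel set of $\sigma$ measure at least $\|\rho\|/2$. Let $\nu$ be the restriction of $\sigma$ to this set. The description by pairs shows that $\Phi_\nu\le\Phi_\sigma$, so $\int\Phi_\nu\,d\nu\lesssim16^M\|\nu\|$.

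We now bound the partial sums $\EE_q=\sum_{i\le q}\int\theta_{t_i}^2\,d\nu$ of $\EE(\nu)$, which are finite by \eqref{growth}. Since $\lambda_{t_{i+1}}\ge2\lambda_{t_i}$, summation by parts gives
$$\sum_{i\le q}\theta_{t_i}^2\le\frac43\Big(\theta_{t_q}^2+\sum_{i<q}\lambda_{t_i}^2(\nu_{t_i}^2-\nu_{t_{i+1}}^2)\Big).$$
The interval $[t_i,t_{i+1})$ consists of a run $[t_i,g)$ and a pause $[g,t_{i+1})$. Put $f=\min(g+M,t_{i+1})$. Every $k\in[t_i,f)$ is near and has $\lambda_k\ge\lambda_{t_i}$. Thus the terms $\lambda_{t_i}^2(\nu_{t_i}^2-\nu_f^2)$, summed over $i$, are bounded by $\Phi_\nu$. The remaining term $\lambda_{t_i}^2(\nu_f^2-\nu_{t_{i+1}}^2)$ vanishes unless $f=g+M$ belongs to the pause. In that case it is at most $4^{-M}\theta_f^2$, and $\int\theta_f^2\,d\nu\lesssim\int\theta_{t_{i+1}}^2\,d\nu$ by Lemma \ref{maximal}. Using \eqref{growth} for $\theta_{t_q}$, we arrive at
$$\EE_q\le C\,16^M\|\nu\|+C\,4^{-M}\EE_q$$
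with $C$ absolute. Choose $M$ so that $C4^{-M}\le1/2$. Then $\EE(\nu)\lesssim\|\nu\|$, and
$$\EE(\nu/\|\nu\|)\lesssim\|\nu\|^{-2}\approx\gamma(\CC\times F)^{-2}.$$
This proves the first statement.

The set $\CC'$ is covered by $N'(2^{-t})$ disjoint intervals $I$ of length at most $2^{-t}$. By H\"older's inequality, every probability measure $\nu$ on $\CC'$ satisfies
$$\int\nu_t^2\,d\nu\ge\sum_I\nu(I)^3\ge N'(2^{-t})^{-2}.$$
Hence $\EE(\nu)\ge\Lambda$, while $\EE(\mu')\le36\Lambda$ by \eqref{mu}. This gives the second statement. The last one follows from Lemma \ref{lower} and $\alpha\le\gamma$.
\end{proof}

To bound the capacity of the holes from below, we need to add the contributions of many generations. The next lemma allows this. It is a variant of parts (a) and (b) of Tolsa's First Main Lemma in \cite{T2}, and the proof follows his idea.

\begin{lema}\label{additive}
Let $Y$ be compact, with $\gamma(Y)>0$. There is an open set $\Omega\supseteq Y$ with $\gamma(\Omega)\lesssim\gamma(Y)$ and the following property. Put $\Delta(z)=\dist(z,\C\setminus\Omega)$. If $Y_1,\dots,Y_m$ are compact subsets of $Y$ and
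$$|z-w|\ge\tfrac1{20}\min(\Delta(z),\Delta(w))\qquad\text{for }z\in Y_i,\ w\in Y_j,\ i\ne j,$$
then $\sum_i\gamma(Y_i)\lesssim\gamma(Y)$.
\end{lema}

\begin{proof}
By (T2) there is $\tau$ with $\|\tau\|\lesssim\gamma(Y)$ and $\UU_\tau\ge1$ on $Y$. Let $\Omega=\{\UU_\tau>\varepsilon\}$, where $\varepsilon\in(0,1)$ is an absolute constant to be chosen. Then $\gamma(\Omega)\lesssim\gamma(Y)/\varepsilon$, and in particular $\Omega\ne\C$.

Fix $z\in Y$, put $r=\Delta(z)/50$ and $B_z=B(z,r)$, and take $z'\notin\Omega$ with $|z-z'|=50r$. Since $\UU_\tau(z')\le\varepsilon$,
\begin{equation}\label{far}
\tau(B(z,s))\le51\varepsilon s\quad(s\ge r),\qquad\int_{\C\setminus B_z}\frac{d\tau(w)}{|w-z|^2}\lesssim\frac\varepsilon r .
\end{equation}
Consider the pairs $(w,w')\notin B_z\times B_z$, with $|w-z|\le|w'-z|$ by symmetry. If $|w-z|\le100r$, we use $c(z,w,w')\le2/|w'-z|$. Otherwise, let $L$ be the line through $w$ and $w'$; then
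$$c(z,w,w')=\frac{2\dist(z,L)}{|z-w||z-w'|}\le\frac94\,c(z',w,w')+\frac{100r}{|z-w||z-w'|}.$$
By \eqref{far} and $c_\tau(z')\le\varepsilon$, all these pairs contribute at most $C\varepsilon^2$ to $c_\tau(z)^2$. Using \eqref{far} again for the first term of $\UU_\tau$, we get $1\le\UU_\tau(z)\le\UU_{\tau|B_z}(z)+C\varepsilon$. Fix $\varepsilon$ so that $C\varepsilon\le1/2$.

If $B_z$ meets $B_w$, then $|z-w|\le\frac2{49}\min(\Delta(z),\Delta(w))$, because $\Delta$ is $1$-Lipschitz. So the compact sets $\widetilde Y_i=\bigcup_{z\in Y_i}B_z$ are pairwise disjoint. Since $\UU_{\tau|\widetilde Y_i}\ge1/2$ on $Y_i$, (T2) gives
$$\sum_i\gamma(Y_i)\lesssim\sum_i\tau(\widetilde Y_i)\le\|\tau\|\lesssim\gamma(Y).\qedhere$$
\end{proof}

Part (a) of the following lemma plays the role of \cite[Lemma 3.1]{Mas}.

\begin{lema}\label{segments}
{\rm(a)} If $L$ is a closed interval of length $r$ and $P\subset\R$ is a finite set with mutual distances at least $r$, then $\gamma(L\times P)\gtrsim r\,\#P$.

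{\rm(b)} If $V_1,V_2\subset\R$ are bounded open sets, then
$$\gamma(V_1\times\overline{V_2})+\gamma(\overline{V_1}\times V_2)\lesssim\gamma(V_1\times V_2).$$
\end{lema}

\begin{proof}
Let $X,Y$ be nonempty compact sets and $r>0$. Suppose that $Y\cap B(z,r)$ contains a segment of length $r$ for every $z\in X$. We claim that $\gamma(X)\lesssim\gamma(Y)$. Take $\Omega$ as in Lemma \ref{additive}, and a maximal family $z_1,\dots,z_m\in X\setminus\Omega$ with mutual distances at least $3r$. Choose segments $Y_i\subseteq Y\cap B(z_i,r)$ of length $r$. Their mutual distances are at least $r$, and $\Delta\le r$ on them. So $mr\lesssim\gamma(Y)$. The discs $B(z_i,3r)$ cover $X\setminus\Omega$, and (T3) gives $\gamma(X)\lesssim\gamma(\Omega)+mr\lesssim\gamma(Y)$.

For (a), apply the claim to $Y=L\times P$ and $X=\{x_0\}\times\bigcup_{p\in P}B(p,r/2)$, where $x_0$ is the center of $L$.

For (b), let $X\subseteq V_1\times\overline{V_2}$ be compact. Take $r$ so small that the closed $r/2$-neighborhood $X_1$ of the first projection of $X$ lies in $V_1$. Take a finite set $P\subset V_2$ such that the intervals $B(p,r/2)$, $p\in P$, cover $\overline{V_2}$. The claim with $Y=X_1\times P$ gives $\gamma(X)\lesssim\gamma(V_1\times V_2)$. The other term is treated in the same way.
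\end{proof}

\begin{lema}\label{holes}
Let $V\subseteq(0,1)$ be open, and let $\nu$ be a probability measure on $\overline V$ such that
\begin{equation}\label{diverge}
\sum_n\frac{2^n\delta_n}{\nu(B(y,\delta_n))}=\infty\qquad\text{for $\nu$-almost every }y.
\end{equation}
Then $\gamma(U\times V)\gtrsim\EE(\nu)^{-1/2}$.
\end{lema}

\begin{proof}
Let $L_n^j$ be the closed interval of length $\delta_n/2$ concentric with $J_n^j$. Let $P_n$ be a maximal subset of $V$ with mutual distances at least $\delta_n/2$. It is finite, and the intervals $B(p,\delta_n/2)$, $p\in P_n$, cover $\overline V$. Fix $m$, and let $\Omega$ be the open set that Lemma \ref{additive} associates with
$$Y=\bigcup_{n\le m}\bigcup_jL_n^j\times P_n\subseteq U\times V.$$
We will show that $(\mu\times\nu)(\Omega)\ge1/2$ if $m$ is large. Then Lemma \ref{lower} gives
$$\EE(\nu)^{-1/2}\lesssim\gamma(\Omega)\lesssim\gamma(Y)\le\gamma(U\times V).$$

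Put $Z=(\CC\times\overline V)\setminus\Omega$. For $n\le m$, let $P_n^j$ be the set of those $p\in P_n$ for which $I_n^j\times B(p,\delta_n/2)$ meets $Z$, and let $Y_n^j=L_n^j\times P_n^j$. Then $\Delta\le2\ell_n$ on $Y_n^j$. Any hole of generation at most $n$ other than $J_n^j$ is disjoint from $I_n^j$, so its distance to $L_n^j$ is at least $\ell_n/4$. Hence the sets $Y_n^j$ satisfy the separation condition of Lemma \ref{additive}. Together with Lemma \ref{segments}(a), this yields
$$\sum_{n\le m}\sum_j\delta_n\,\#P_n^j\lesssim\sum_{n\le m}\sum_j\gamma(Y_n^j)\lesssim\gamma(Y)\le1 .$$

For each $n\le m$, the rectangles $I_n^j\times B(p,\delta_n/2)$ with $1\le j\le2^n$ and $p\in P_n^j$ cover $Z$. On such a rectangle $B(y,\delta_n)\supseteq B(p,\delta_n/2)$, so the integral over it of the $n$-th term of \eqref{diverge}, with respect to $\mu\times\nu$, is at most $\delta_n$. If $s_m(y)$ denotes the sum of the terms with $n\le m$, we deduce that $\int_Zs_m\,d(\mu\times\nu)\le C$. Thus, for every $b>0$,
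$$(\mu\times\nu)(Z)\le\nu(\{s_m\le b\})+C/b .$$
Take $b=4C$. By \eqref{diverge}, the first term is at most $1/4$ for large $m$, and then $(\mu\times\nu)(\Omega)\ge1/2$.
\end{proof}

Before proving the theorem, we reduce condition (V) to an estimate on $\CC$. Let $K_1=E(\ell,\delta)$, let $K_2\subseteq[0,1]$ be any compact set, and put $V=(0,1)\setminus K_2$. Then $(0,1)^2\setminus K=U\times V$. Moreover, $\overline U$ is the union of $U$, $\CC$ and a countable set. Let $F$ be a compact set such that $\partial V\setminus F$ is countable. Then $\partial K$ is covered by countably many lines and the sets $U\times\overline V$, $\overline U\times V$ and $\CC\times F$. Given an open square $Q=I\times J$, apply Lemma \ref{segments}(b) to $U\cap I$ and $V\cap J$. By (T3), we obtain
\begin{equation}\label{reduction}
\alpha(Q\setminus\inte K)\lesssim\alpha(Q\setminus K)+\gamma(Q\cap(\CC\times F)).
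\end{equation}
Note also that $\CC\cap I$ is covered by at most six intervals $I_m^j$ contained in $3I$. Indeed, take the first $m$ with $\ell_m\le|I|$, and the intervals of that generation which meet $I$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that one of the series diverges. We use \eqref{reduction} with $V=U'$ and $F=\CC'$. By (V), it suffices to show that
\begin{equation}\label{goal}
\gamma(Q\cap(\CC\times\CC'))\lesssim\gamma(3Q\setminus K).
\end{equation}
If $\Lambda=\infty$, the left side vanishes by Theorem \ref{product}. Otherwise, by exchanging the coordinates if necessary, we may assume that $\sum2^n\delta_nN'(\delta_n)=\infty$. Cover $Q\cap(\CC\times\CC')$ by at most $36$ products of pieces $\CC_0\times\CC_0'$ whose sets of holes satisfy $U_0\times U_0'\subseteq3Q\setminus K$. The series still diverges for each pair of pieces. By \eqref{mu}, the natural probability measure $\mu_0'$ of $\CC_0'\subseteq\overline{U_0'}$ satisfies \eqref{diverge} for the holes of $\CC_0$. Theorem \ref{product} and Lemma \ref{holes}, with the energy of $\CC_0$, give
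$$\gamma(\CC_0\times\CC_0')\lesssim\EE(\mu_0')^{-1/2}\lesssim\gamma(U_0\times U_0')\le\gamma(3Q\setminus K).$$
Now \eqref{goal} follows from (T3), and so $R(K)=A(K)$.

Suppose next that the three series converge. Here we follow the strategy of \cite{Mas}. Since $|\CC|\le rN(r)$ for all $r$, the convergence of the third series forces $|\CC|=0$. Let $X\subset(0,1)^2$ be the product of a piece of $\CC$ and a piece of $\CC'$. Since $\Lambda<\infty$, Theorem \ref{product} gives $\alpha(X)>0$. Also, $X$ lies in the closure of $U\times U'$, so it does not meet $\inte K$.

Let $G_n$ be the union of the rectangles $J_n^j\times J'$, where $1\le j\le2^n$ and $J'$ is any hole of $K_2$ with $|J'|\le\delta_n$. Define $G_n'$ by exchanging the roles of the two sets. Then $U\times U'=\bigcup_n(G_n\cup G_n')$. Write $N'(\delta_n)=2^m$. The holes of $K_2$ of generation at least $m$ lie in $2^m$ intervals of length $\ell_m'\le\delta_n$, and there are only $2^m-1$ other holes. Hence $G_n$ is covered by $2^{n+1}N'(\delta_n)$ squares of side $\delta_n$, and similarly for $G'_n$. Therefore
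$$\gamma(G_n)\lesssim2^n\delta_nN'(\delta_n),\qquad\gamma(G_n')\lesssim2^n\delta_n'N(\delta_n').$$
Let $D_\varepsilon\subset(0,1)^2$ be the open $\varepsilon$-neighborhood of $X$, with $\varepsilon$ small. Each $G_n$ and each $G_n'$ is at a positive distance from $X$. By (T3), $\alpha(D_\varepsilon\setminus K)$ is bounded by a multiple of tails of the last two series, and it tends to $0$ with $\varepsilon$. On the other hand, $\alpha(D_\varepsilon\setminus\inte K)\ge\alpha(X)>0$. By (V), $R(K)\ne A(K)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ternary}]
Here $N(r)=N'(r)\approx r^{-d}$ for $r\le1$. Since $d>1/2$, we have $\Lambda<\infty$. The other two series are comparable to $\sum2^n\delta_n^{1-d}$.
\end{proof}

To construct examples it is convenient to prescribe $S$. Every infinite set of integers $0=s_0<s_1<\cdots$ arises in this way, from the lengths $\ell_n=2^{-s_n-1}(1+2^{-n})$. The numbers
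$$a_k=\frac{2^k}{N(2^{-k})N'(2^{-k})}$$
satisfy $a_0=1$, and $a_{k+1}/a_k$ equals $2$, $1$ or $1/2$ according to whether $k$ belongs to none, one or both of $S$ and $S'$. Recall that $\Lambda=\sum_{t\in T}a_t^2$.

\begin{proof}[Proof of Corollary \ref{thin}]
Choose integers with $k_0=0$, $k_{i+1}\ge k_i+2$ and $2^{k_i}\psi(2^{1-k_{i+1}})\to0$. Take
$$S=\bigcup_{i\text{ even}}[k_i,k_{i+1}],\qquad S'=\{0\}\cup\bigcup_{i\text{ odd}}[k_i,k_{i+1}].$$
Every $k\ge0$ belongs to $S\cup S'$, and $S\cap S'=\{k_i:i\ge0\}$. Thus $a_{k_i}=2^{-i}$. Since $T=\{k_i:i\text{ even}\}$, we get $\Lambda<\infty$.

For odd $i$ we have $N(2^{-k_{i+1}})\le2^{k_i+1}$, and for even $i$ the same holds for $N'$. Covering by intervals and squares of side $2^{-k_{i+1}}$, we see that $\CC$ and $\CC'$ have zero $\HH^\psi$ measure, and that $\CC\times[0,1]$ and $[0,1]\times\CC'$ have zero $\HH^{r\psi(r)}$ measure. The rest of $\partial K_1$ and $\partial K_2$ is countable, and the rest of $\partial K$ lies in countably many segments.

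Finally, $S$ and $S'$ have infinite complements, so $rN(r)$ and $rN'(r)$ tend to $0$ with $r$. We can therefore choose $\delta_n$ and $\delta_n'$ so that the last two series in \eqref{series} converge, and apply Theorem \ref{main}.
\end{proof}

\section{$A(K)=R(K)$ for every $K_2$ when $K_1$ has large holes}

A Cantor type set $K_1$ is the closure of its interior, so \cite[Theorem 3.2]{Mas} does not apply to it. Nevertheless, the conclusion of that theorem often holds, and we can say exactly when. If $|\CC|=0$, so that $T=\{t_0<t_1<\cdots\}$ is infinite, put
$$w_i=\sum_{n\,:\ 2^{-t_{i+1}}<\delta_n\le2^{-t_i}}\frac{2^n}{N(\delta_n)}\qquad(i\ge0).$$

\begin{teo}\label{every}
Let $K_1=E(\ell,\delta)$. The following are equivalent.
\begin{itemize}
\item[(i)] For every compact $K_2\subseteq[0,1]$, the set \eqref{K} satisfies $R(K)=A(K)$.
\item[(ii)] The same holds for every $K_2$ of Cantor type.
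\item[(iii)] Either $|\CC|>0$, or $|\CC|=0$ and $\sum_iw_i^{2/3}=\infty$.
\end{itemize}
\end{teo}

\begin{proof}
Clearly (i) implies (ii).

\emph{{\rm(iii)} implies {\rm(i)}.} It is enough to prove that
\begin{equation}\label{goal2}
\gamma(\CC_0\times\overline{V_0})\lesssim\gamma(U_0\times V_0)
\end{equation}
for every piece $\CC_0$, with set of holes $U_0$, and every open $V_0\subseteq(0,1)$. Indeed, let $V=(0,1)\setminus K_2$ and $Q=I\times J$. Using \eqref{goal2} with $V_0=V\cap J$ and at most six pieces, we get $\gamma(Q\cap(\CC\times\overline V))\lesssim\gamma(3Q\setminus K)$. Then (i) follows from (V) and \eqref{reduction} with $F=\overline V$.

Passing to a piece leaves the sequence $w_i$ unchanged, up to a shift and finitely many terms. So it preserves (iii), and we drop the subscripts in \eqref{goal2}. We may assume that the left side is positive. By Theorem \ref{product}, there is a probability measure $\nu$ on $\overline V$ with
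$$\EE(\nu)\lesssim\gamma(\CC\times\overline V)^{-2}<\infty .$$

Suppose that $|\CC|>0$, so that $T$ is finite. Take a Borel map $\pi:\overline V\to V$ with finite range and $|\pi(y)-y|\le2^{-\max T}$. Let $\tilde\nu$ be the image of $\nu$ under $\pi$. For $t\in T$, with $D$ ranging over the dyadic intervals of length $2^{-t}$, H\"older's inequality gives
$$\int\tilde\nu_t^2\,d\tilde\nu\le\int\nu(B(y,3\cdot2^{-t}))^2\,d\nu(y)\lesssim\sum_D\nu(D)^3\le\int\nu_t^2\,d\nu .$$
So $\EE(\tilde\nu)\lesssim\EE(\nu)$. Since $\CC\subseteq\overline U$, Lemmas \ref{lower} and \ref{segments}(b) yield
$$\gamma(\CC\times\overline V)\lesssim\EE(\tilde\nu)^{-1/2}\lesssim\gamma(\CC\times V)\lesssim\gamma(U\times V).$$

Suppose now that $|\CC|=0$ and $\sum w_i^{2/3}=\infty$. Put $m_i(y)=\max_{t_i\le k<t_{i+1}}\theta_k(y)$. For $\nu$-almost every $y$, these numbers are positive and $\sum_im_i(y)^2\le W(y)<\infty$, by Lemma \ref{maximal}. If $2^{-k-1}<\delta_n\le2^{-k}$, then $\nu(B(y,\delta_n))\le2\delta_nN(\delta_n)\theta_k(y)$. Hence
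$$\sum_n\frac{2^n\delta_n}{\nu(B(y,\delta_n))}\ge\frac12\sum_i\frac{w_i}{m_i(y)} .$$
The right side is infinite, because
$$\sum_iw_i^{2/3}\le\Big(\sum_i\frac{w_i}{m_i(y)}\Big)^{2/3}\Big(\sum_im_i(y)^2\Big)^{1/3}.$$
Lemma \ref{holes} now gives \eqref{goal2}.

\emph{{\rm(ii)} implies {\rm(iii)}.} Assume that $|\CC|=0$ and $\sum w_i^{2/3}<\infty$. We construct a Cantor type set $K_2$ for which the series \eqref{series} converge. Take $\kappa>0$ with $\kappa\sup_jw_j^{1/3}\le1/2$, and let $u_i$ be the smallest integer power of $2$ that is not less than
$$\max\Big(2^{-i},\ \kappa\sup_j2^{-|i-j|}w_j^{1/3}\Big).$$
Then $u_0=1$, $u_1=1/2$, and
$$\frac{u_{i+1}}{u_i}\in\{\tfrac12,1,2\},\qquad u_i\ge\kappa w_i^{1/3},\qquad\sum_iu_i^2<\infty .$$
Define $S'\cap[t_i,t_{i+1})$ as follows. Start from the pause $[g,t_{i+1})$ of $S$. Add the element $t_i$ if $u_{i+1}=u_i/2$, and remove the element $g$ if $u_{i+1}=2u_i$. The set $S'$ contains $t_0=0$, and it is infinite because $u_i\to0$. So it comes from a symmetric Cantor set $\CC'$ with $\ell_0'=1$.

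By the rule for $a_{k+1}/a_k$, we have $a_{t_i}=u_i$, and $a_k\ge u_i/2$ for $t_i\le k<t_{i+1}$. Thus $\Lambda=\sum u_i^2<\infty$. If $2^{-k-1}<\delta_n\le2^{-k}$, then $\delta_nN(\delta_n)N'(\delta_n)\le4/a_k$ by \eqref{mu}. Therefore
$$\sum_n2^n\delta_nN'(\delta_n)\le8\sum_i\frac{w_i}{u_i}\le\frac8\kappa\sum_iw_i^{2/3}<\infty .$$
Since $|\CC|=0$, we have $rN(r)\to0$, and we can choose $\delta_n'$ so that the third series converges too. By Theorem \ref{main}, $R(K)\ne A(K)$ for $K_2=E(\ell',\delta')$.
\end{proof}

It remains to check that (iii) reduces to \eqref{twothirds} when $\ell_n=3^{-n}$. In this case $\lambda_k\approx2^{k(1-d)}$, so the runs and pauses have bounded length. Hence $N(\delta_n)\approx\delta_n^{-d}\approx2^{dt_i}$ for the indices $n$ that occur in $w_i$. Since $(\sum2^n)^{2/3}\approx\sum2^{2n/3}$ over any finite set of integers,
$$\sum_iw_i^{2/3}\approx\sum_n(2^n\delta_n^{\,d})^{2/3}.$$
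For example, if $\delta_n=3^{-n-2}(n+1)^{-\beta}$ with $\beta\ge0$, then $R(K)=A(K)$ for every $K_2$ exactly when $\beta\le3/(2d)$. For $K_2=K_1$, Corollary \ref{ternary} gives the equality for all $\beta$.

\end{document}
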